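\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Nil}{\mathrm{Nil}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\prc}{prec}

\title{Non-abelian reciprocity and nilpotent descent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth pointed variety over a number field, Kim's non-abelian reciprocity maps cut out a chain of subsets of the adelic points. Overkamp showed that these subsets are also cut out by descent under finite nilpotent group schemes of odd order. We give a short proof of this theorem, at every level of the chain. Both conditions express the solvability of one equation, whose unknowns are a global cocycle and a family of local paths. The equation itself bounds the ramification of the cocycle. Its solutions modulo open subgroups therefore form compact spaces, and one inverse limit completes the proof.
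\end{abstract}

\noindent\textbf{Keywords}: Non-abelian reciprocity, Finite descent, Path torsors, Adelic points\\
\textbf{Mathematics Subject Classification}: 11G35

\tableofcontents

\section*{Introduction}

Let $F$ be a number field, with algebraic closure $\overline F$, absolute Galois group $\Gamma_F$ and ad\`ele ring $\A_F$. Throughout, $X$ is a smooth, quasi-projective, geometrically integral $F$-variety, $b\in X(F)$ is a base point, and $\overline X$ is the base change of $X$ to $\overline F$. We are concerned with two ways of shrinking $X(\A_F)$ without losing any rational point.

The first is descent, developed for non-abelian groups by Harari and Skorobogatov \cite{HSk}. It yields the set $X(\A_F)^{\Nil_n}$ of adelic points which lift to a twist of every torsor over $X$ under a finite \'etale $F$-group scheme of odd order and nilpotency class $\leq n$. The second is due to Kim \cite{K}. He applies Poitou--Tate duality along the lower central series of $\pi_1(\overline X,b)$ and obtains reciprocity maps, each defined on the kernel of the previous one. Their kernels form a chain
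$$X(\A_F)=X(\A_F)_1\supseteq X(\A_F)_1^2\supseteq X(\A_F)_2\supseteq X(\A_F)_2^3\supseteq\cdots,$$
with intersection $X(\A_F)_\infty$. Put $X(\A_F)^{\Nil}:=\bigcap_n X(\A_F)^{\Nil_n}$. Our purpose is to give a short proof of the following result of Overkamp (\cite{O}, Theorem 3.11).

\begin{theorem}[Theorem \ref{main}]
Suppose that $X$ satisfies Kim's conditions \textup{[Coh 1]} and \textup{[Coh 2]}. Then $X(\A_F)^{\Nil_n}=X(\A_F)_n^{n+1}$ for every $n\geq1$, and hence
$$X(\A_F)^{\Nil}=X(\A_F)_\infty.$$
\end{theorem}

Here is the idea. Let $\Delta$ be one of the nilpotent quotients of $\pi_1(\overline X,b)$ used by Kim. For an adelic point $(x_v)_v$, let $P_v$ be the $\Delta$-torsor of paths from $b$ to $x_v$, on which the decomposition group $\Gamma_v$ acts. Consider the equation
$${}^\sigma p_v=p_v\,c(\sigma)\qquad\text{for all places $v$ and all $\sigma\in\Gamma_v$},$$
in which both the cocycle $c\colon\Gamma_F\to\Delta$ and the paths $p_v\in P_v$ are unknown. Kim's condition asks for a solution with $c$ unramified outside a finite set. Given a solution, we lift $(x_v)_v$ to a twist of a torsor by moving one point above $b$ along the paths $p_v$. Conversely, descent provides solutions modulo arbitrarily small open subgroups of $\Delta$. Wherever inertia acts trivially on $P_v$, the equation forces $c$ to be trivial on inertia. By Hermite's theorem the spaces of these approximate solutions are then compact, so an exact solution exists.

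Let us compare this with earlier work. The proof in \cite{O} goes through cofinal families of geometrically connected torsors, constructed by Weil restriction following Stoll \cite{S}, and through inner twists of their structure groups. The shortest earlier route known to us avoids these by using the description of finite descent in terms of sections due to Harari and Stix (\cite{HS}, Proposition 1.2 and Theorem 2.1). That work is the closest to ours. Lemma \ref{universal} and Proposition \ref{first} below are versions of their arguments, with paths in place of sections, and they too take a limit over finite quotients, a method which they credit to Stoll. On either route, the passage from finite quotients to Kim's condition takes four steps:
\begin{enumerate}
\item The map $H^1(\Gamma_F,G)\to\prod_vH^1(\Gamma_v,G)$ has finite fibres for finite $G$. This is quoted in \cite{O}, Lemma 3.8, under the names of Minkowski and Hermite. In \cite{HS} it is proved by twisting, passage to a splitting field and Chebotarev's theorem.
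\item A first inverse limit produces a global class.
\item A second limit argument, at each place, identifies the localizations of that class.
\item The class is shown to descend to a Galois group with restricted ramification (\cite{O}, Lemma 3.10; this would have to be added to \cite{HS}).
\end{enumerate}
We replace all four by the short Proposition \ref{compact}. Ramification is read off from the equation before any limit is taken, and this one observation does the work of steps 1 and 4. Keeping the paths among the unknowns removes step 3. The appeal to Hermite's theorem is the classical one, familiar from the Chevalley--Weil and weak Mordell--Weil theorems. We use no result of \cite{O} or \cite{HS}, and from \cite{K} only the facts on which the definition of the chain rests. For a homotopical construction of Kim's maps under weaker hypotheses, see Pridham \cite{P}.

\section{Kim's filtration}\label{kim}

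This section recalls the definition of the chain from \cite{K}, Sections 2 and 3. For each place $v$, fix an embedding $\overline F\subseteq\overline F_v$. It determines $\Gamma_v\subseteq\Gamma_F$ and, for finite $v$, the inertia group $I_v\subseteq\Gamma_v$. If $S$ is a finite set of places containing the infinite ones, $\Gamma_F^S$ is the Galois group of the maximal extension of $F$ unramified outside $S$. Actions and cocycles are continuous, and torsors are right torsors.

Let $U$ be a profinite group with an action of $\Gamma_F$. By a \emph{$U$-torsor at $v$} we mean a $U$-torsor $Q$ with a compatible action of $\Gamma_v$. Each $q\in Q$ defines a cocycle $a$ by ${}^\sigma q=q\,a(\sigma)$, and as $q$ varies, $a$ runs through the whole class $[Q]\in H^1(\Gamma_v,U)$. This class is \emph{unramified} if it comes from $H^1(\Gamma_v/I_v,U^{I_v})$, that is, if $I_v$ fixes a point of $Q$.

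The letter $M$ always denotes a finite set of odd primes. Let $\Delta_n^M$ be the largest pro-$M$ quotient of $\pi_1(\overline X,b)$ of nilpotency class $\leq n$, so that $\Delta_0^M=1$. Let $T_n^M$ be the kernel of $\Delta_n^M\to\Delta_{n-1}^M$, which is central. Kim's conditions, which we assume from now on, are that for all $n\geq1$ and all $M$:
\begin{quote}
[Coh 1] $T_n^M$ is torsion-free;

[Coh 2] $H^0(\Gamma_v,T_n^M)=0$ for every finite place $v$.
\end{quote}
For $U=\Delta_n^M$ or $U=T_n^M$, a finite set $S$ of places is \emph{admissible} if it contains the infinite places and those above $M$, and $\Gamma_F$ acts on $U$ through $\Gamma_F^S$. Put
$$E(U):=\varinjlim_{S\text{ admissible}}H^1(\Gamma_F^S,U),\qquad L(U):=\prod\nolimits'_v H^1(\Gamma_v,U),$$
where the product is restricted with respect to the unramified classes. Kim omits the infinite places from $L(U)$, which changes nothing: there, a torsor is an inverse limit of finite sets of odd cardinality acted on by a group of order $\leq2$, so it has a fixed point.

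For $x=(x_v)_v\in X(\A_F)$, let $P_v$ be the $\Delta_n^M$-torsor at $v$ obtained by pushing out the path torsor $\pi_1(\overline X;b,x_v)$. The \emph{period map} is $j_n^M(x):=([P_v])_v$. The construction rests on the following facts from \cite{K}, Sections 2 and 3.
\begin{enumerate}
\item[(a)] Admissible sets exist, and $j_n^M$ takes values in $L(\Delta_n^M)$.
\item[(b)] The localization map $E(U)\to L(U)$ is injective. We treat it as an inclusion.
\item[(c)] The group $L(T_n^M)$ acts simply transitively on each non-empty fibre of $L(\Delta_n^M)\to L(\Delta_{n-1}^M)$, and the same holds, compatibly, with $E$ in place of $L$. The image of $E(\Delta_n^M)\to E(\Delta_{n-1}^M)$ is the kernel of the connecting map
$$\delta\colon E(\Delta_{n-1}^M)\to\varinjlim_S H^2(\Gamma_F^S,T_n^M).$$
\item[(d)] Poitou--Tate duality gives a homomorphism $\prc\colon L(T_n^M)\to H^1(\Gamma_F,D(T_n^M))^\vee$ with kernel $E(T_n^M)$. Here $D(-)$ and $(-)^\vee$ denote continuous homomorphisms to $\mu_\infty$ and to $\mathbf Q/\mathbf Z$, respectively.
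\end{enumerate}

Start with $X(\A_F)_1:=X(\A_F)$. Suppose that $X(\A_F)_n$ has been defined, and that for each of its points $x$ and each $M$ the class $j_{n-1}^M(x)$ lifts to some $e\in E(\Delta_n^M)$; for $n=1$ this is trivially so. By (c),
$$j_n^M(x)=t\cdot e\qquad\text{for a unique }t\in L(T_n^M),$$
and by (c) and (d), $\prc(t)$ is independent of $e$. The set $X(\A_F)_n^{n+1}$ consists of those $x\in X(\A_F)_n$ with $\prc(t)=0$ for all $M$. For such $x$ we have $t\in E(T_n^M)$, so $j_n^M(x)\in E(\Delta_n^M)$. The set $X(\A_F)_{n+1}$ consists of those $x\in X(\A_F)_n^{n+1}$ with $\delta(j_n^M(x))=0$ for all $M$, and by (c) the recursion continues. (Kim assembles these maps into inverse limits over $M$. An element of such a limit is zero when all its components are, so the kernels are the same.) Finally, $X(\A_F)_\infty:=\bigcap_nX(\A_F)_n$.

The recursion unwinds as follows; compare \cite{K}, Proposition 2.4, and \cite{O}, Proposition 3.1.

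\begin{lemma}\label{unwind}
An adelic point $x$ lies in $X(\A_F)_n^{n+1}$ if and only if $j_n^M(x)\in E(\Delta_n^M)$ for all $M$.
\end{lemma}

\begin{proof}
Necessity was noted above. Suppose that $j_n^M(x)\in E(\Delta_n^M)$ for all $M$. If $n>1$, its image $j_{n-1}^M(x)$ lies in $E(\Delta_{n-1}^M)$ and is killed by $\delta$, so $x\in X(\A_F)_n$ by induction. For $n=1$ this membership is automatic. Now take $e=j_n^M(x)$, which gives $t=0$.
\end{proof}

\section{The Galois action on paths and fibres}

We first give a name to the set of solutions of our equation.

\begin{definition}
Let $U$ be a profinite group with an action of $\Gamma_F$, and let $Q=(Q_v)_v$ consist of a $U$-torsor at each place $v$. We write $\Sol(Q)$ for the set of pairs $(c,(q_v)_v)$, with $c\colon\Gamma_F\to U$ a cocycle and $q_v\in Q_v$, such that
\begin{equation}\label{star}
{}^\sigma q_v=q_v\,c(\sigma)\qquad\text{for all $v$ and all $\sigma\in\Gamma_v$}.
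\end{equation}
\end{definition}

Thus a cocycle occurs in $\Sol(Q)$ exactly when its class localizes to $([Q_v])_v$.

For a finite \'etale cover $Y\to X$, denote by $Y_b$ the set of $\overline F$-points above $b$, and by $Y_{x_v}$ the set of $\overline F_v$-points above $x_v$. We identify a finite \'etale $F$-group scheme $G$ with the $\Gamma_F$-group $G(\overline F)$. If $Y\to X$ is a $G$-torsor and $c\colon\Gamma_F\to G$ is a cocycle, the \emph{twist} $Y^c\to X$ has the same geometric points as $Y$, with $\sigma$ now acting by $y\mapsto{}^\sigma y\,c(\sigma)^{-1}$. An adelic point \emph{survives} $Y$ if it lies in the image of $Y^c(\A_F)$ for some $c$. So $X(\A_F)^{\Nil_n}$ is the set of points surviving all torsors under all $G$ of odd order and class $\leq n$.

\begin{lemma}\label{survive}
An adelic point $(x_v)_v$ survives a $G$-torsor $Y\to X$ if and only if $\Sol((Y_{x_v})_v)\neq\emptyset$.
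\end{lemma}

\begin{proof}
Equation \eqref{star} says that each $q_v$ is an $F_v$-point of $Y^c$ above $x_v$. Any such family is adelic: the finite morphism $Y^c\to X$ extends to a finite morphism of integral models away from finitely many places, and there $q_v$ is integral whenever $x_v$ is.
\end{proof}

A path $p\in\pi_1(\overline X;b,x_v)$ is an isomorphism of fibre functors on the finite \'etale covers of $\overline X$. For each finite \'etale $Y\to X$ it gives a bijection $Y_b\to Y_{x_v}$, written $y\mapsto py$. If $Y$ is a $G$-torsor, then
\begin{equation}\label{rules}
p(yg)=(py)g,\qquad{}^\sigma(py)={}^\sigma p\;{}^\sigma y\qquad(g\in G,\ \sigma\in\Gamma_v).
\end{equation}
The first rule is the naturality of $p$, and the second comes from the definition of the Galois action on paths. Both also hold for loops $\gamma\in\pi_1(\overline X,b)$, with $\sigma\in\Gamma_F$. By Grothendieck's Galois theory (\cite{Sz}, Sections 5.4 and 5.6), $Y\mapsto Y_b$ is an equivalence from finite \'etale covers of $X$ to finite sets with an action of $\pi_1(X,b)=\pi_1(\overline X,b)\rtimes\Gamma_F$, the splitting being given by $b$.

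When $n$, $M$ and $x$ are given, we abbreviate $\Delta:=\Delta_n^M$ and $P:=(P_v)_v$. Let $\mathcal N$ be the set of $\Gamma_F$-stable open normal subgroups of $\Delta$. It is a basis of neighbourhoods of $1$, since it contains the intersections of $\Delta$ with the open normal subgroups of the profinite group $\Delta\rtimes\Gamma_F$. For $N\in\mathcal N$, put $P/N:=(P_v/N)_v$.

\begin{lemma}\label{universal}
For each $N\in\mathcal N$ there is a torsor $Y\to X$ under $G=\Delta/N$ such that $Y_{x_v}\cong P_v/N$, as $G$-torsors at $v$, for all $v$.
\end{lemma}

\begin{proof}
Let $Y$ correspond to the set $\Delta/N$ with the action $(\gamma,\sigma)y=\gamma\,{}^\sigma y$. Right multiplication by $G$ is simply transitive and satisfies $(\gamma,\sigma)(yg)=((\gamma,\sigma)y)\,{}^\sigma g$, so it makes $Y$ a $G$-torsor. The identity element $y_0\in Y_b$ is fixed by $\Gamma_F$. By \eqref{rules}, the map $p\mapsto py_0$ therefore induces a $\Gamma_v$-equivariant isomorphism of $G$-torsors $P_v/N\to Y_{x_v}$.
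\end{proof}

\noindent\textbf{Example.} Let $X$ be an elliptic curve with origin $b$, and let $N=m\Delta$, where $m\geq1$ has all its prime factors in $M$. The torsor of Lemma \ref{universal} is multiplication by $m$. An element of $\Sol(P/N)$ is a cocycle $c\colon\Gamma_F\to X[m]$ together with division points $q_v$ satisfying $mq_v=x_v$ and ${}^\sigma q_v-q_v=c(\sigma)$, as in classical $m$-descent.

\section{Reciprocity and nilpotent descent}

One inclusion is obtained by moving a point along paths.

\begin{proposition}\label{first}
Every $x\in X(\A_F)_n^{n+1}$ lies in $X(\A_F)^{\Nil_n}$.
\end{proposition}

\begin{proof}
Let $Y\to X$ be any $G$-torsor, with $G$ of odd order and class $\leq n$. Let $M$ be the set of primes dividing the order of $G$, and choose $y\in Y_b$. By \eqref{rules}, the formula $\gamma y=y\,\phi(\gamma)$ defines a continuous homomorphism $\phi\colon\pi_1(\overline X,b)\to G$, whose kernel acts trivially on $Y_b$. It factors through $\Delta=\Delta_n^M$. Hence $\Delta$ acts on $Y_b$, and elements of $P_v$ give bijections $Y_b\to Y_{x_v}$.

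By Lemma \ref{unwind} there is an element $(c,(p_v)_v)$ of $\Sol(P)$. Define a continuous map $d\colon\Gamma_F\to G$ by $c(\sigma)\,{}^\sigma y=y\,d(\sigma)$. It is a cocycle, because
$$y\,d(\sigma\tau)=c(\sigma)\,{}^\sigma\bigl(c(\tau)\,{}^\tau y\bigr)=c(\sigma)\,{}^\sigma y\;{}^\sigma d(\tau)=y\,d(\sigma)\,{}^\sigma d(\tau).$$
For $\sigma\in\Gamma_v$ we have
$${}^\sigma(p_vy)=p_v\,c(\sigma)\,{}^\sigma y=(p_vy)\,d(\sigma).$$
So $(d,(p_vy)_v)\in\Sol((Y_{x_v})_v)$, and $x$ survives $Y$ by Lemma \ref{survive}.
\end{proof}

For the other inclusion we use \emph{Hermite's theorem}: inside $\overline F$ there are only finitely many extensions of $F$ of bounded degree which are unramified outside a given finite set of places (\cite{N}, Chapter III, Theorem 2.13).

\begin{proposition}\label{compact}
Fix $n$, $M$ and $x\in X(\A_F)$. If $\Sol(P/N)\neq\emptyset$ for all $N\in\mathcal N$, then $j_n^M(x)\in E(\Delta_n^M)$.
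\end{proposition}

\begin{proof}
By (a), choose an admissible set $S$ outside which every $[P_v]$ is unramified. For $v\notin S$, the group $I_v$ fixes a point of $P_v$ and acts trivially on $\Delta$, so it acts trivially on $P_v$.

Let $N\in\mathcal N$, put $G=\Delta/N$, and let $Z_N$ be the set of cocycles occurring in $\Sol(P/N)$. For $c\in Z_N$ and $v\notin S$, equation \eqref{star} gives $c(I_v)=1$. Hence the homomorphism
$$\Gamma_F\to G\rtimes\Aut(G),\qquad\sigma\mapsto\bigl(c(\sigma),\ g\mapsto{}^\sigma g\bigr),$$
cuts out a Galois extension of $F$ which is unramified outside $S$ and has degree at most $|G\rtimes\Aut(G)|$. The cocycle $c$ factors through the Galois group of this extension, and so through $\Gamma_F^S$. By Hermite's theorem, $Z_N$ is finite.

Now $\Sol(P/N)$ is a subset of the product of finite sets $Z_N\times\prod_vP_v/N$. It is closed, since the condition at each $v$ involves only two coordinates. Under the reduction maps, which are continuous, the $\Sol(P/N)$ thus form a directed inverse system of non-empty compact Hausdorff spaces. The limit of such a system is non-empty. As $\Delta=\varprojlim\Delta/N$ and $P_v=\varprojlim P_v/N$, a point of the limit is an element of $\Sol(P)$ whose cocycle factors through $\Gamma_F^S$. The class of this cocycle in $H^1(\Gamma_F^S,\Delta)$ localizes to $j_n^M(x)$.
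\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth, quasi-projective, geometrically integral $F$-variety with a point $b\in X(F)$, satisfying \textup{[Coh 1]} and \textup{[Coh 2]}. Then $X(\A_F)^{\Nil_n}=X(\A_F)_n^{n+1}$ for every $n\geq1$, and hence
$$X(\A_F)^{\Nil}=X(\A_F)_\infty.$$
\end{theorem}

\begin{proof}
Proposition \ref{first} gives one inclusion. For the other, let $x\in X(\A_F)^{\Nil_n}$ and fix $M$. For each $N\in\mathcal N$ the group $\Delta/N$ has odd order and class $\leq n$, so $x$ survives the torsor of Lemma \ref{universal}. By Lemma \ref{survive}, $\Sol(P/N)\neq\emptyset$. Proposition \ref{compact} now gives $j_n^M(x)\in E(\Delta_n^M)$. Since $M$ was arbitrary, $x\in X(\A_F)_n^{n+1}$ by Lemma \ref{unwind}. The last assertion follows by intersecting over $n$, because $X(\A_F)_{n+1}\subseteq X(\A_F)_n^{n+1}\subseteq X(\A_F)_n$.
\end{proof}

\noindent\textbf{Remark.} The conditions [Coh 1] and [Coh 2] enter only through Section \ref{kim}, where they make Kim's definition possible. For smooth proper curves they are verified in the Appendix of \cite{O}, which is independent of the theorem proved here.

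\end{document}
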